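\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\CC{\mathbb C}
\def\Mc{\mathcal M}\def\Bc{\mathcal B}
\def\Sp{\operatorname{Sp}}\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}\def\Ker{\operatorname{Ker}}
\def\Gr{\operatorname{Gr}}\def\ct{{\operatorname{ct}}}
\def\pH{{}^p\mathcal H}\def\lra{\longrightarrow}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\alph*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exas}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Structured graphs and the Betti numbers\\ of spin moduli spaces}
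\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Graphs structured by the $N$-cyclic crossed simplicial group model the moduli
spaces of Riemann surfaces with an $N$-spin structure. We determine the limits,
as $N\to\infty$, of all normalized Betti numbers of these spaces, for every genus
$g\geq1$ and every number $n\geq1$ of punctures. Our main result is that all but
a vanishing proportion of the rational homology lies in the middle degree
$3g-3+n$, where its density is given by the Harer--Zagier formula. The main
observation is that the Hodge class, being bounded, acts with sublinear rank,
which turns the hard Lefschetz theorem into a vanishing theorem. As applications,
we treat surfaces with boundary and, for $n\leq3$, the compactified moduli spaces.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

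The cell decomposition of the moduli space $\Mc_{g,n}$ by ribbon graphs expresses
its homology through a finite chain complex. Harer and Zagier \cite{HZ} used it
to find the orbifold Euler characteristic, which for $g,n\geq 1$ has absolute value
\[
 e(g,n)=\frac{(2g-1)\,(2g+n-3)!}{(2g)!}\,|B_{2g}|,
\]
where $B_{2g}$ is the Bernoulli number. Finding the individual Betti numbers has
proved much harder.

Dyckerhoff and Kapranov \cite{DK} extended the ribbon graph model to surfaces
with a tangential structure, using crossed simplicial groups. For oriented
surfaces, the structures whose moduli spaces are of finite type form one series,
the $N$-spin structures. They correspond to the $N$-cyclic categories $\Lambda_N$.
The resulting complexes of graphs compute the homology of the moduli spaces of
$N$-spin curves \cite{jarvis}, and one would like to know what this homology is.

The goal of this paper is to answer this question to leading order in $N$. Let
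$\Gr_N(g,n)$ be the classifying space of $\Lambda_N$-structured graphs of genus
$g\geq1$ with $n\geq1$ labelled punctures. Rationally, it is a covering of
$\Mc_{g,n}$ of degree $N^{2g+n-1}$. We prove (Theorem \ref{thm:graphs}) that
\[
 \lim_{N\to\infty}\frac{\dim H_k(\Gr_N(g,n),\QQ)}{N^{2g+n-1}}
 =\begin{cases} e(g,n)&\text{if } k=3g-3+n,\\ 0&\text{otherwise.}\end{cases}
\]
We deduce this from an estimate for each separate system of winding numbers at
the punctures (Theorem \ref{thm:main}). For example, for $g\geq2$ and $N$ odd, the
$N$-spin mapping class group of a once punctured surface has its $(3g-2)$nd Betti
number asymptotic to $|B_{2g}|N^{2g}/2g$, and all its other Betti numbers are
$O(N^{2g}/\log\log N)$.

The homology of $N$-spin moduli spaces is understood in degrees small compared to
the genus, by work of Harer \cite{harer-spin} and Randal-Williams \cite{RW}.
There, each component has the rational homology of the ordinary moduli space, so
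the dependence on $N$ is an unstable phenomenon. In high degrees there are lower
bounds, due to Chan, Galatius and Payne \cite{CGP} for $\Mc_g$ and to Fullarton
and Putman \cite{FP} for curves with a level structure. For $g\geq3$, we know of
no earlier result which locates the homology responsible for the growth of the
Euler characteristic in $N$.

Concentration in the middle degree is known for nested normal coverings which
converge to Teichm\"uller space. This is a consequence of the work of Gromov
\cite{gromov} and McMullen \cite{mcmullen} on K\"ahler hyperbolicity and of
L\"uck's approximation theorem \cite{lueck}. The spin coverings do not converge to
Teichm\"uller space, since every Dehn twist about a separating curve preserves
every $N$-spin structure. So those results do not apply here. Table
\ref{table:known} summarizes the situation.

\begin{table}[h]
\renewcommand{\arraystretch}{1.5}
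\centering
\begin{tabular}{p{5.2cm}|p{3.6cm}|p{4.2cm}}
Coverings of $\Mc_{g,n}$ & Range & Homology\\ \hline\hline
$N$-spin & degree $\ll g$ & stable \cite{harer-spin,RW}\\ \hline
Converging to Teichm\"uller space & all degrees, in the limit &
 middle degree \cite{gromov,mcmullen,lueck}\\ \hline
$N$-spin & all degrees, $N\to\infty$ & middle degree (this paper)
\end{tabular}
\caption{Rational homology of coverings of moduli spaces.}\label{table:known}
\end{table}

The proof has three steps.
\begin{enumerate}[label=(\arabic*)]
\item The Hodge class is a bounded class of $\Sp_{2g}(\ZZ)$. We show that it
therefore acts with sublinear rank on the cohomology of spin coverings
(Appendix \ref{app}).
\item The Hodge class is also ample on the Satake compactification. Hard
Lefschetz then gives vanishing below the middle degree (\S\ref{sec:below}).
\item The curve complex reduces vanishing above the middle degree to vanishing
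below the middle degree for subsurfaces (\S\ref{sec:above}). The winding numbers
of separating curves are essential in this step.
\end{enumerate}

Step (1) combines Gromov's use of bounded primitives with L\"uck's bound on small
singular values of integer matrices. In step (2) we push forward along the Torelli
map and discard the boundary because the coverings ramify there. Both ideas appear
in the work of Reinecke \cite{reinecke} on mod $p$ cohomology at infinite level,
where the vanishing comes from perfectoid spaces. Asymptotic vanishing in towers
of coverings has also been studied by Di Cerbo and Lombardi \cite{DL} for varieties
with semismall Albanese map, and by Arapura \cite{arapura} for perverse sheaves.

Our method uses the complex structure of the moduli space. It does not treat the
dihedral and quaternionic series of \cite{DK}, which describe unoriented surfaces.

\section{Spin structures and their types}

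\subsection{Basic definitions}

Fix $g\geq1$ and $n\geq1$. Let $S$ be a closed oriented surface of genus $g$ with
marked points $x_1,\dots,x_n$, and let $S^\circ$ be their complement. We write
$\Gamma$ for the pure mapping class group, which is the fundamental group of the
orbifold $\Mc_{g,n}$, and put
\[
 d=3g-3+n=\dim_\CC\Mc_{g,n}.
\]
Cohomology has rational coefficients unless others are indicated.

Isomorphism classes of $N$-spin structures on $S^\circ$ correspond to classes
$\xi\in H^1(US^\circ,\ZZ/N)$ with value $1$ on the fiber of the unit tangent bundle
$US^\circ$. They form a torsor $\Omega_N$ over $H^1(S^\circ,\ZZ/N)$. For an oriented
simple closed curve $c\subset S^\circ$, we denote by $\xi(c)$ the value of $\xi$ on
the tangent lift of $c$. We denote by $[c]\in H^1(S,\ZZ/N)$ the Poincar\'e dual of
$c$, and by $T_c$ the Dehn twist. We use two standard properties of winding
numbers \cite{HJ}:
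\begin{align}
 \sum_{c\subset\partial P}\xi(c)&=\chi(P)
   \quad\text{for a compact subsurface } P\subset S^\circ,\label{eq:coherence}\\
 T_c\,\xi&=\xi\pm\xi(c)\,[c].\label{eq:twist}
\end{align}
The sign in \eqref{eq:twist} depends only on conventions.

\begin{defi}
Let $c_i$ be a small positively oriented circle around $x_i$. The {\em type} of
$\xi\in\Omega_N$ is the vector $a\in(\ZZ/N)^n$ with $a_i=\xi(c_i)-1$. We denote by
$\Omega(N,a)$ the set of structures of type $a$. For $I\subset\{1,\dots,n\}$ we put
$a_I=\sum_{i\in I}a_i$.
\end{defi}

By \eqref{eq:coherence} we have $\sum a_i=2g-2$. Each of the $N^{n-1}$ vectors
satisfying this condition occurs as a type, and $\Omega(N,a)$ is a torsor over
$H^1(S,\ZZ/N)$. The action of $\Gamma$ on $\Omega(N,a)$ defines a covering
\[
 \Mc(N,a)\lra\Mc_{g,n}
\]
of degree $N^{2g}$. Up to a gerbe with finite band, which does not affect rational
cohomology, $\Mc(N,a)$ is the moduli stack of pointed curves $C$ with an $N$th root
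of $\omega_C(-\sum a_ix_i)$. We write $E=\QQ[\Omega(N,a)]$ both for the permutation
module and for the corresponding local system. The numbers to be studied are
\[
 b_k(N,a)=\dim H^k(\Mc(N,a))=\dim H^k(\Gamma,E).
\]

\subsection{The action of the mapping class group}

By a {\em multicurve} we mean an isotopy class of a possibly empty system of
disjoint, pairwise non-isotopic, essential, non-peripheral simple closed curves in
$S^\circ$. We call it {\em separating} if each of its curves separates $S$. The
complementary components, regarded as punctured surfaces, are its {\em pieces}.

Let $S_v$ be a piece of a separating multicurve. Each puncture $y$ of $S_v$
determines a pair $(I_y,h_y)$. If $y=x_i$, this pair is $(\{i\},0)$. If $y$ comes
from a curve, then $I_y$ and $h_y$ are the set of marked points and the genus of
the part of $S$ on the other side of that curve. We never have
$(I_y,h_y)=(\emptyset,0)$. We define a type $a^v$ for $S_v$ by
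\begin{equation}\label{eq:av}
 a^v_y=a_{I_y}-2h_y .
\end{equation}

\begin{prop}\label{prop:action}
\begin{enumerate}
\item Let $\gamma\in\Gamma$ have image $\bar\gamma\in\Sp_{2g}(\ZZ)$. If the matrix
$\bar\gamma-1$ has a nonzero entry $e$, then $\gamma$ has at most $|e|N^{2g-1}$
fixed points on $\Omega(N,a)$.
\item Twists about separating curves act trivially. Hence $\Mc(N,a)$ extends to an
unramified covering of the stack $\Mc^\ct_{g,n}$ of curves of compact type.
\item A pure surface braid with strands $\gamma_1,\dots,\gamma_n$ acts as
translation by $\pm\sum a_i[\gamma_i]$.
\item Restriction to the pieces of a separating multicurve is a bijection
\[
 \Omega(N,a)\lra\prod_v\Omega(N,a^v).
\]
The factors corresponding to pieces of genus $0$ are single points.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The action is affine with linear part $\bar\gamma$. So the fixed set is empty
or a coset of the kernel of $\bar\gamma-1$ modulo $N$. Once the other coordinates
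of a vector in this kernel are chosen, the coordinate multiplied by $e$ has at most
$|e|$ possible values.

(b) This follows from \eqref{eq:twist}. The fundamental group of $\Mc^\ct_{g,n}$
is the quotient of $\Gamma$ by the separating twists.

(c) The pure braid group is generated by pushing single points $x_i$ along simple
loops. Such a push is $T_{c'}T_{c''}^{-1}$, where $c'$ and $c''$ are the two sides
of an annulus around the loop, both oriented like the loop. We have $[c']=[c'']$,
and \eqref{eq:coherence} gives $\xi(c')-\xi(c'')=\pm a_i$. Now apply
\eqref{eq:twist}.

(d) Let $c$ be the boundary of the part of $S$ beyond the puncture $y$. Applied to
this part, \eqref{eq:coherence} reads
$\xi(c)-\sum_{i\in I_y}(a_i+1)=1-2h_y-|I_y|$. So the restriction of $\xi$ has type
\eqref{eq:av}. The map in question is a map of torsors over an isomorphism, since
$H^1(S,\ZZ/N)$ is the direct sum of the groups $H^1$ of the closed-up pieces.
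\end{proof}

\begin{cor}\label{cor:orbits}
If $\bar\gamma$ has infinite order, then $\gamma$ has $O(N^{2g}/\log N)$ orbits on
$\Omega(N,a)$, with a constant depending only on $\gamma$.
\end{cor}

\begin{proof}
The entries of $\bar\gamma^k-1$ are bounded by $C^k$ for some $C\geq2$. So at most
$RC^RN^{2g-1}$ points lie in orbits of length $\leq R$, and there are at most
$N^{2g}/R$ longer orbits. Take $R$ to be a small multiple of $\log N$.
\end{proof}

\subsection{Resonance and the main theorem}

\begin{defi}
Consider the pairs $(I,h)$ with $I\subset\{1,\dots,n\}$ and $0\leq h\leq g-1$, other
than $(\emptyset,0)$ and $(\{1,\dots,n\},g-1)$. We define $m(a)$ to be the smallest
order in $\ZZ/N$ of the corresponding elements $a_I-2h$. For $g=n=1$ there are no
such pairs, and we put $m(a)=N$.
\end{defi}

One can think of the types with small $m(a)$ as resonant. The two excluded pairs
are those for which $a_I-2h$ vanishes identically.

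\begin{lem}\label{lem:hereditary}
If $S_v$ is a piece of genus $g_v\geq1$ of a separating multicurve, then
$m(a^v)\geq m(a)$.
\end{lem}

\begin{proof}
Let $J$ be a set of punctures of $S_v$ and $0\leq h'\leq g_v-1$. By \eqref{eq:av},
\[
 a^v_J-2h'=a_I-2h,\qquad I=\bigcup_{y\in J}I_y,\qquad h=h'+\sum_{y\in J}h_y\leq g-1 .
\]
Since no $(I_y,h_y)$ equals $(\emptyset,0)$, the pair $(I,h)$ is excluded for $S$
only if $(J,h')$ is excluded for $S_v$.
\end{proof}

\begin{defi}
A quantity depending on $N\geq3$ and $a$ is {\em negligible} if its absolute value
is at most
\[
 C\,N^{2g}\Bigl(\frac1{\log\log N}+\frac1{m(a)}\Bigr),
\]
with $C$ independent of $N$ and $a$.
\end{defi}

\begin{thm}\label{thm:main}
Let $g,n\geq1$. For $k\neq d$ the Betti number $b_k(N,a)$ is negligible. So is the
difference $b_d(N,a)-e(g,n)N^{2g}$.
\end{thm}

The proof occupies \S\ref{sec:below} and \S\ref{sec:above}.

\begin{exas}
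(a) Let $g=n=1$. Then $\Omega(N,a)=(\ZZ/N)^2$, and $\Mc(N,a)$ is the union of the
modular curves $Y_1(l)$ for $l\mid N$. The theorem gives the classical
asymptotics $b_1\sim N^2/12$.

(b) Let $n=1$. There is a single type, and $m(a)\geq N/2g$. So the error term is
$O(N^{2g}/\log\log N)$. The constants $e(g,1)$ are $1/120$, $1/252$, $1/240$ for
$g=2,3,4$. For $g\geq2$ and $N$ odd, $\Gamma$ acts transitively \cite{RW}, and the
$b_k$ are the Betti numbers of the $N$-spin mapping class group.

(c) The term $1/m(a)$ cannot be omitted. Let $n=2$ and $a=(2g-2,0)$. Then $E$ is
pulled back from $\Mc_{g,1}$. Placing $x_2$ near $x_1$ maps the bundle of tangent
directions at $x_1$ to $\Mc_{g,2}$. By the Gysin sequence, the kernel of the pullback
on $H^{3g-2}(\Mc_{g,1},E)$ has dimension at most $\dim H^{3g-4}(\Mc_{g,1},E)$. So
(b) gives $b_{d-1}(N,a)\geq(e(g,1)-o(1))N^{2g}$.
\end{exas}

We will often use the following {\em linear bound}. On a fixed algebraic orbifold,
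the total dimension of the cohomology of a local system $V$, with or without compact
supports, is at most a constant times the rank of $V$. This is seen by using a finite
cell decomposition. The same holds for the cohomology of a mapping class group or of
the stabilizer of a multicurve. In particular $b_k(N,a)=O(N^{2g})$, so we may assume
$N$ to be large.

\section{The Torelli map and vanishing below the middle degree}\label{sec:below}

Let $A$ be the coarse moduli space of principally polarized abelian varieties of
dimension $g$, and let $A^*=A\sqcup\partial A$ be its Satake compactification. This
is a projective variety, on which the Hodge class $\lambda\in H^2(A^*)$ is ample. The
Torelli map $t:\Mc_{g,n}\to A$ extends to $\overline\Mc_{g,n}\to A^*$, and the
preimage of $A$ is $\Mc^\ct_{g,n}$, see \cite{namikawa}. In this section we study the
constructible complex
\[
 K=Rt_!E,\qquad H^k_c(A,K)=H^k_c(\Mc(N,a)).
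\]

\subsection{Configuration spaces}

Put $\Bc=\Mc_g$ for $g\geq2$ and $\Bc=\Mc_{1,1}$ for $g=1$. We factor $t$ as
\[
 \Mc_{g,n}\overset p\lra\Bc\overset q\lra A ,
\]
where $p$ forgets all marked points if $g\geq 2$, and all but $x_n$ if $g=1$. The
map $p$ is topologically a fiber bundle. Its fibers have complex dimension $r=n$,
respectively $r=n-1$. The map $q$ has finite fibers by the Torelli theorem.

\begin{prop}\label{prop:fiber}
For $i>r$ the local system $R^ip_!E$ has negligible rank.
\end{prop}

\begin{proof}
The fiber of $p$ over a curve $C$ is the complement in $C^r$ of the divisors
$x_i=x_j$, where $x_n$ is a fixed point of $C$ if $g=1$. By Proposition
\ref{prop:action}(c), the restriction of $E\otimes\CC$ to the fiber is the sum of the
rank one local systems
\[
 L_\theta=\theta^{a_1}\boxtimes\dots\boxtimes\theta^{a_r},
 \qquad\theta\in\Hom(H_1(C,\ZZ),\mu_N).
\]
These are defined on all of $C^r$. Call $\theta$ {\em good} if $\theta^{a_I}\neq1$
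for every nonempty $I\subset\{1,\dots,r\}$. Each such $a_I$ has order at least
$m(a)$. So at most $2^r(N/m(a))^{2g}$ characters are not good, and by the linear
bound their contribution is negligible.

Let $\theta$ be good. Every intersection of the divisors above, including $C^r$
itself, is isomorphic to some $C^s$. On it, $L_\theta$ is an exterior product of $s$
nontrivial characters, so its cohomology is concentrated in degree $s$. Remove from
$C^s$ all the smaller intersections. By induction on $s$ and the exact sequence for a
closed subset, the remaining open set has $H^i_c(-,L_\theta)=0$ for $i>s$. The case
$s=r$ shows that good characters do not contribute.
\end{proof}

\subsection{The Hodge class on boundary strata}

Choose a smooth projective variety $\overline X$ with a morphism to the stack
$\overline\Mc_{g,n}$ such that the preimage $X$ of $\Mc_{g,n}$ is a finite \'etale
covering of $\Mc_{g,n}$, and $\overline X-X$ is a divisor with simple normal
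crossings. Such a variety is obtained by blowing up a smooth covering of Boggi and
Pikaart \cite{BP}. This choice is independent of $N$ and $a$.

Let $D_\infty\subset\overline X$ be the preimage of $\partial A$. It is the preimage of
the divisor of curves with a nonseparating node, and hence a union of boundary
components. Let $D_1,\dots,D_s$ be the other boundary components. For
$J\subset\{1,\dots,s\}$ put
\[
 \overline Z_J=\bigcap_{j\in J}D_j,\qquad Z_J=\overline Z_J-D_\infty ,
\]
with $\overline Z_\emptyset=\overline X$. By Proposition \ref{prop:action}(b), we have
an unramified covering $Y_J\to Z_J$ with fiber $\Omega(N,a)$. Let $\overline Y_J$ be
the normalization of $\overline Z_J$ in $Y_J$, and put
$\partial Y_J=\overline Y_J-Y_J$. The branch locus has normal crossings, so
$\overline Y_J$ is projective with finite quotient singularities. We denote its map
to $A^*$ by $f_J$.

\begin{prop}\label{prop:strata}
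The following numbers are negligible:
\begin{enumerate}
\item the dimension of $H^\bullet(\partial Y_J)$;
\item the rank of multiplication by $\lambda$ on $H^\bullet(\overline Y_J)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The fiber of $\overline Y_J$ over a point of $\overline Z_J\cap D_\infty$ is the
set of orbits of the local fundamental group on $\Omega(N,a)$. This group contains a
loop around a component of $D_\infty$. The monodromy of this loop is a product of
positive powers of commuting Dehn twists, at least one of them nonseparating. It
therefore has infinite order in $\Sp_{2g}(\ZZ)$. By Corollary \ref{cor:orbits}, the
fiber has negligible cardinality. Fix a triangulation of $\overline Z_J\cap D_\infty$
compatible with its strata. It lifts to a cell decomposition of $\partial Y_J$ with a
negligible number of cells.

(b) The image of $H_c^\bullet(Y_J)$ in $H^\bullet(\overline Y_J)$ has negligible
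codimension by (a). By Poincar\'e duality, $\lambda$ has the same rank on
$H_c^\bullet(Y_J)$ as on $H^\bullet(Y_J)$. So it is enough to bound the latter rank.

Let $Z$ be a component of $Z_J$. It has the homotopy type of a finite complex, and
$\lambda|_Z$ is pulled back along $\pi_1(Z)\to\Sp_{2g}(\ZZ)$. As a class of
$\Sp_{2g}(\ZZ)$, it is represented by an invariant K\"ahler form on the Siegel upper
half space. The integrals of this form over geodesic triangles are bounded \cite{DT},
so the class is bounded.

The number of elements of $\pi_1(Z)$ of word length at most $R$ grows at most
exponentially in $R$, and so do the entries of their images in $\Sp_{2g}(\ZZ)$.
Consider the points of $\Omega(N,a)$ fixed by one of these elements with nontrivial
image. By Proposition \ref{prop:action}(a), their proportion is at most $C^R/N$ for
a constant $C$. This is at most $1/R$ when $R$ is a small multiple of $\log N$. Now
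Theorem \ref{thm:rank} bounds the rank of $\lambda$ by $O(N^{2g}/\log\log N)$.
\end{proof}

\subsection{Perverse cohomology}

We use the middle perversity and denote perverse cohomology by $\pH^l$. We recall the
decomposition and hard Lefschetz theorems \cite[6.2.5, 6.2.10]{BBD} in the form we
need.

\begin{thm}\label{thm:BBD}
Let $f:Y\to T$ be a morphism of complex projective varieties, where $Y$ has finite
quotient singularities, and let $\eta\in H^2(T)$ be ample. Then the perverse sheaves
$P^l=\pH^l(Rf_*\QQ)$ are semisimple, $Rf_*\QQ\cong\bigoplus_lP^l[-l]$, and
\[
 \eta^j:H^{-j}(T,P^l)\lra H^j(T,P^l)
\]
is an isomorphism for all $l$ and all $j\geq0$. \qed
\end{thm}

\begin{prop}\label{prop:perverse}
For every $l$ and every $j\neq0$, the dimension of $H^j_c(A,\pH^lK)$ is negligible.
\end{prop}

\begin{proof}
Consider the semisimple perverse sheaf
\[
 P=\bigoplus_{J,\,l}\pH^l(Rf_{J*}\QQ)
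\]
on $A^*$. By Theorem \ref{thm:BBD} and proper base change, we have isomorphisms of
ungraded spaces
\[
 H^\bullet(A^*,P)\cong\bigoplus_JH^\bullet(\overline Y_J),\qquad
 H^\bullet(\partial A,P|_{\partial A})\cong\bigoplus_JH^\bullet(\partial Y_J),
\]
and the first one commutes with $\lambda$. By hard Lefschetz, $\lambda$ is injective
on $H^j(A^*,P)$ for $j<0$, and its image contains $H^j(A^*,P)$ for $j>0$. So
Proposition \ref{prop:strata}(b) shows that $\dim H^j(A^*,P)$ is negligible for
$j\neq0$. By Proposition \ref{prop:strata}(a), so is $\dim H_c^j(A,P)$.

The extension by zero of $E$ from $X$ to $Z_\emptyset$ has the resolution
\[
 E|_{Z_\emptyset}\lra\bigoplus_{|J|=1}E|_{Z_J}\lra\bigoplus_{|J|=2}E|_{Z_J}\lra\cdots.
\]
Push it forward along the proper map $Z_\emptyset\to A$. The result is a successive
extension of the complexes $(Rf_{J*}\QQ)|_A[-|J|]$. It contains $K$ as a direct
summand, because $X\to\Mc_{g,n}$ is a finite covering. Therefore the direct sum of
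the composition factors of $\pH^lK$ is a direct summand of $P|_A$. It follows that
\[
 \dim H^j_c(A,\pH^lK)\leq\dim H^j_c(A,P).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:below}
For $k<d$ the number $b_k(N,a)$ is negligible. Equivalently, $\dim H^k_c(\Mc(N,a))$ is
negligible for $k>d$.
\end{thm}

\begin{proof}
The two statements are equivalent by Poincar\'e duality, and we prove the second. The
functor $q_!$ is exact on sheaves of $\QQ$-vector spaces. Ordinary truncation gives a
distinguished triangle
\[
 K'\lra K\lra K'',\qquad K'=q_!\,\tau_{\leq r}Rp_!E,\qquad K''=q_!\,\tau_{>r}Rp_!E .
\]
By Proposition \ref{prop:fiber} and the linear bound on $\Bc$, the dimension of
$H_c^\bullet(A,K'')$ is negligible.

The cohomology sheaves of $K'$ lie in degrees $\leq r$, and their supports have
dimension at most $\dim\Bc=d-r$. So $K'$ lies in perverse degrees $\leq d$, and
$K'\to K$ factors through the perverse truncation ${}^p\tau_{\leq d}K$. Hence
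\[
 \dim H^k_c(A,K)\leq\dim H^k_c(A,K'')+\sum_{l\leq d}\dim H^{k-l}_c(A,\pH^lK).
\]
The number of nonzero terms in the sum is bounded in terms of $d$. For $k>d$, each of
them is negligible by Proposition \ref{prop:perverse}.
\end{proof}

\section{The curve complex and vanishing above the middle degree}\label{sec:above}

Since $\Mc(N,a)$ is not compact, vanishing above the middle degree does not follow
from Theorem \ref{thm:below} by duality. We obtain it by applying that theorem to
subsurfaces.

\subsection{The complex of multicurves}

Let $C_\bullet$ be the augmented rational chain complex of the curve complex of
$S^\circ$. We grade it so that $C_p$ is spanned by the multicurves with $p$ components.
We use two known results, see \cite{harer-vcd,ivanov}.

\begin{enumerate}[label=(H\arabic*)]
\item Teichm\"uller space is the interior of a contractible manifold with boundary on
which $\Gamma$ acts properly and cocompactly, and the boundary is equivariantly
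homotopy equivalent to the curve complex. Consequently
\[
 H^k_c(\Mc_{g,n},E)\cong\Ext^k_\Gamma(C_\bullet,E).
\]
\item The curve complex of a sphere with $l\geq4$ punctures is homotopy equivalent to
a wedge of $(l-4)$-spheres. So for all $l\geq 3$, the complex $C_\bullet$ of this
sphere has homology only in degree $l-3$.
\end{enumerate}

For a multicurve $\sigma$, let $G_\sigma\subset\Gamma$ be the subgroup preserving each
curve of $\sigma$ together with its two sides. It has finite index in the stabilizer
of $\sigma$. It is a central extension of the product of the pure mapping class
groups of the pieces by the group of twists about $\sigma$.

Let $C^s_\bullet\subset C_\bullet$ be the subcomplex spanned by the separating
multicurves.

\begin{prop}\label{prop:nonsep}
The dimension of $\Ext^\bullet_\Gamma(C_\bullet/C^s_\bullet,E)$ is negligible.
\end{prop}

\begin{proof}
There are finitely many orbits of multicurves. By Shapiro's lemma and the transfer, it
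suffices to bound $\dim H^\bullet(G_\sigma,E)$ when $\sigma$ contains a nonseparating
curve $c$. The twist $T_c$ is central in $G_\sigma$ and has finite order on $E$. So we
have a decomposition of $G_\sigma$-modules $E=E^{T_c}\oplus E'$, with $T_c-1$ invertible
on $E'$. A central element acts trivially on cohomology, so
$H^\bullet(G_\sigma,E')=0$. The dimension of $E^{T_c}$ is the number of orbits of $T_c$,
which is negligible by Corollary \ref{cor:orbits}. We conclude by the linear bound.
\end{proof}

\subsection{Separating multicurves}

Theorem \ref{thm:below} says nothing about pieces of genus $0$. To deal with them, we
group together the multicurves which differ only inside such pieces.

\begin{defi}
The {\em core} of a separating multicurve $\sigma$ consists of those curves of
$\sigma$ which bound at least one piece of positive genus. We call $\sigma$
{\em reduced} if it equals its core. The {\em weight} of $\sigma$ is the pair
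\[
 w(\sigma)=\bigl(\chi(S_+),\ \text{the number of curves in the core}\bigr),
\]
where $S_+$ is the disjoint union of the pieces of positive genus. Weights are ordered
lexicographically.
\end{defi}

A core is reduced. The multicurves with a given core $\rho$ are obtained by adding to
$\rho$ an arbitrary multicurve in each of its pieces of genus $0$. We denote these
pieces by $P$ and their numbers of punctures by $l_P$. We denote the pieces of positive
genus by $S_v$, and the complex dimensions of their moduli spaces by $d_v$. Then
\begin{equation}\label{eq:dim}
 d=|\rho|+\sum_P(l_P-3)+\sum_vd_v .
\end{equation}

\begin{lem}\label{lem:weight}
Removing from $\sigma$ a curve outside the core preserves the core and the weight.
Removing a curve of the core strictly decreases the weight.
\end{lem}

\begin{proof}
Removing a curve merges two different pieces. If both have genus $0$, so does their
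union. If exactly one has genus $0$, then $\chi(S_+)$ decreases. If both have positive
genus, then $\chi(S_+)$ is unchanged and the core loses one curve.
\end{proof}

\begin{thm}\label{thm:above}
For $k>d$ the number $b_k(N,a)$ is negligible.
\end{thm}

\begin{proof}
By Poincar\'e duality, (H1) and Proposition \ref{prop:nonsep}, we have to show that
$\Ext^k_\Gamma(C^s_\bullet,E)$ has negligible dimension for $k<d$.

By Lemma \ref{lem:weight}, the weight defines a finite $\Gamma$-invariant filtration of
$C^s_\bullet$ by subcomplexes. The associated graded complex is the sum, over reduced
$\rho$, of the complexes $C^\rho_\bullet$ spanned by the multicurves with core $\rho$.
By Shapiro's lemma and the transfer, it suffices to bound
$\Ext^k_{G_\rho}(C^\rho_\bullet,E)$ for one $\rho$ in each of the finitely many orbits.

The complex $C^\rho_\bullet$ is the tensor product of the complexes $C_\bullet$ of the
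pieces $P$, shifted by $|\rho|$. By (H2) and \eqref{eq:dim}, its homology is
concentrated in degree $d-\sum d_v$.

Let $G_+=\prod\Gamma_v$ be the product of the pure mapping class groups of the $S_v$.
We have an exact sequence
\[
 1\lra G_0\lra G_\rho\lra G_+\lra1,
\]
where $G_0$ is generated by the twists about $\rho$ and the mapping classes supported in
the pieces $P$. By Proposition \ref{prop:action}(b) and (d), the group $G_0$ acts
trivially on $E$, and
\[
 E\cong\bigotimes_vE_v,\qquad E_v=\QQ[\Omega(N,a^v)],
\]
as a module over $G_+$.

Put $V^j=\Ext^j_{G_0}(C^\rho_\bullet,\QQ)$. These spaces do not depend on $N$ and $a$, and
they vanish for $j<d-\sum d_v$. They are finite-dimensional, since $G_0$ has finitely
many orbits of multicurves with core $\rho$ and the stabilizers have
finite-dimensional cohomology. Every element of $G_+$ lifts to a mapping class
supported in the $S_v$. Such a lift centralizes $G_0$ and acts trivially on
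$C^\rho_\bullet$, so $G_+$ acts trivially on $V^j$. The Hochschild--Serre spectral
sequence therefore reads
\[
 H^i(G_+,E)\otimes V^j\ \Longrightarrow\ \Ext^{i+j}_{G_\rho}(C^\rho_\bullet,E).
\]

If $i+j<d$ and $V^j\neq0$, then $i<\sum d_v$. Each K\"unneth summand of $H^i(G_+,E)$ then
has a factor $H^{i_v}(\Gamma_v,E_v)$ with $i_v<d_v$. By Theorem \ref{thm:below} for $S_v$
and Lemma \ref{lem:hereditary}, this factor has dimension
\[
 O\Bigl(N^{2g_v}\Bigl(\frac1{\log\log N}+\frac1{m(a)}\Bigr)\Bigr).
\]
The factor corresponding to any other piece $S_u$ has dimension $O(N^{2g_u})$ by the
linear bound. Since the genera of the pieces add up to $g$, the product is negligible.
\end{proof}

\subsection{The middle degree}\label{sub:middle}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:below} and \ref{thm:above}, it remains to compute the Euler
characteristic. The group $\Gamma$ acts properly and cocompactly on a contractible
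simplicial complex. After subdividing, we may assume that the finite stabilizer
$\Gamma_x$ of each simplex $x$ fixes it pointwise. Summing over orbits of simplices, we
have
\[
 \sum_k(-1)^kb_k(N,a)=\sum_x(-1)^{\dim x}\dim E^{\Gamma_x}.
\]
A nontrivial element of finite order in $\Gamma$ is realized by an automorphism of a
pointed curve of positive genus, so it acts nontrivially on $H^1(S,\ZZ)$. By
Proposition \ref{prop:action}(a) and Burnside's formula,
\[
 \dim E^{\Gamma_x}=N^{2g}/|\Gamma_x|+O(N^{2g-1}).
\]
So the Euler characteristic is $\chi(\Mc_{g,n})N^{2g}+O(N^{2g-1})$, where $\chi$ denotes
the orbifold Euler characteristic. Since $b_d\geq0$ and $|\chi(\Mc_{g,n})|=e(g,n)$ by
\cite{HZ}, the theorem follows.
\end{proof}

\section{Structured graphs and compactified moduli spaces}

\subsection{The homology of $\Lambda_N$-structured graphs}

By \cite[\S IV.2]{DK}, the classifying space of the category of $\Lambda_N$-structured
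graphs is homotopy equivalent to the disjoint union of the classifying spaces of the
$N$-spin mapping class groups of stable marked surfaces. Each of these groups is an
extension, with kernel $\ZZ/N$, of the stabilizer of a spin structure in the oriented
mapping class group \cite[\S III.1]{DK}.

Fix an oriented stable marked surface $(\Sigma,M)$ of genus $g\geq1$, with $b$ boundary
components and $n-b$ interior marked points. Each boundary component contains a marked
point. Take the part of the classifying space with this underlying surface, and let
$\Gr_N(\Sigma,M)$ be its finite covering corresponding to the pure mapping class group
$\Gamma_\Sigma$. Then
\begin{equation}\label{eq:graphs}
 H^\bullet(\Gr_N(\Sigma,M))=H^\bullet(\Gamma_\Sigma,\QQ[\Omega_N]).
\end{equation}
For $b=0$ this is the space $\Gr_N(g,n)$ of the Introduction.

\begin{thm}\label{thm:graphs}
For every $k$ we have
\[
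 \frac{\dim H^k(\Gr_N(\Sigma,M))}{N^{2g+n-1}}
 =\binom b{k-d}\,e(g,n)+O\Bigl(\frac1{\log\log N}\Bigr),
\]
where the binomial coefficient is zero unless $d\leq k\leq d+b$.
\end{thm}

\begin{proof}
Let first $b=0$. By \eqref{eq:graphs}, the dimension in question is $\sum_ab_k(N,a)$.
If $I$ is a nonempty proper subset of $\{1,\dots,n\}$, then $a_I$ is equidistributed in
$\ZZ/N$ as $a$ runs over the $N^{n-1}$ types. For the other two subsets $I$, the elements
$a_I-2h$ in the definition of $m(a)$ have order at least $N/2g$. The group $\ZZ/N$ has at
most $T^2$ elements of order $\leq T$. So the types with $m(a)\leq N^{1/3}$ form a
proportion $O(N^{-1/3})$ of all types. We apply the linear bound to these, and Theorem
\ref{thm:main} to the others.

In general, $\Gamma_\Sigma$ is a central extension of $\Gamma$ by the group $\ZZ^b$ of
boundary twists, which acts trivially on $\Omega_N$. The spectral sequence of this
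extension has
\[
 E_2^{i,j}=H^i(\Gamma,\QQ[\Omega_N])\otimes\textstyle\bigwedge^j\QQ^b .
\]
Every differential has its source or its target outside the column $i=d$. By the case
$b=0$, all other columns have dimension $O(N^{2g+n-1}/\log\log N)$. The formula follows.
\end{proof}

\begin{rem}
For $b=0$, the graphs with all valencies at least $3$ have between $2g+n-1$ and
$6g-6+3n$ edges. In the graph complex computing $H_\bullet(\Gr_N(g,n))$, a graph with $l$
edges has degree $6g-6+3n-l$. So the theorem says that, for large $N$, almost all the
homology is carried by the graphs with exactly $3g-3+2n$ edges.
\end{rem}

\subsection{Stable spin curves}

Let $\overline M(N,a)$ be the normalization of the coarse moduli space
$\overline M_{g,n}$ in the coarse space of $\Mc(N,a)$. This is the coarse moduli space of
stable $N$-spin curves of type $a$, see \cite{jarvis}. It is projective and has finite
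quotient singularities.

\begin{thm}
Let $g\geq 1$ and $1\leq n\leq3$. For $k\neq d$, the dimension of $H^k(\overline M(N,a))$
is negligible. So is the difference
\[
 \dim H^d(\overline M(N,a))-(-1)^d\chi(\Mc_{g,n}^\ct)\,N^{2g}.
\]
\end{thm}

\begin{proof}
As in Proposition \ref{prop:strata}(a), the part of $\overline M(N,a)$ lying over curves
with a nonseparating node has cohomology of negligible dimension. The strata of the
remaining part correspond to separating multicurves. We group them by the topological
type of the core $\rho$. By Lemma \ref{lem:weight}, the resulting subsets are the layers of
a filtration by open subsets. The subset corresponding to $\rho$ is the quotient by a
finite group of the coarse space of
\[
 \prod_v\Mc(N,a^v)\times\prod_P\overline\Mc_{0,l_P}.
\]
By Theorem \ref{thm:below} and Lemma \ref{lem:hereditary}, its compactly supported
cohomology has negligible dimension in degrees above $\sum d_v+2\sum(l_P-3)$.

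A piece $P$ contains at most three marked points, so at least $l_P-3$ curves of $\rho$
bound it. Each curve of $\rho$ bounds at most one piece of genus $0$. Hence
$\sum(l_P-3)\leq|\rho|$, and \eqref{eq:dim} gives $\sum d_v+2\sum(l_P-3)\leq d$. This proves
the first claim for $k>d$. The case $k<d$ follows by Poincar\'e duality.

A nontrivial automorphism of a pointed stable curve of compact type acts nontrivially on
its first cohomology. So the computation of \S\ref{sub:middle} applies to each stratum of
compact type. It shows that the Euler characteristic of $\overline M(N,a)$ is
$\chi(\Mc^\ct_{g,n})N^{2g}$ up to a negligible error, which gives the second claim.
\end{proof}

For example, $\chi(\Mc^\ct_{2,1})=\frac1{120}-\frac1{288}$. So for $g=2$ and $n=1$, the
fourfold $\overline M(N,a)$ has middle Betti number asymptotic to $7N^4/1440$.

\appendix
\renewcommand{\thesection}{\Alph{section}}

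\section{Bounded classes and finite coverings}\label{app}

\subsection{Bounded primitives and small singular values}

Let $Z$ be a finite connected simplicial complex with ordered vertices, and let
$\phi:\pi_1(Z)\to G$ be a homomorphism. Let $\lambda\in H^2(Z,\QQ)$ be a class which, over
$\mathbb R$, is the pullback of a bounded cohomology class of $G$. After rescaling
$\lambda$, we represent it by an integral simplicial cocycle $c$. The following fact is
standard.

\begin{lem}\label{lem:primitive}
On the covering $\widehat Z$ corresponding to $\Ker\phi$, we have $c=\delta\beta$ for a
bounded real cochain $\beta$.
\end{lem}

\begin{proof}
Let $b$ be a bounded homogeneous cocycle on $G$ which gives rise to $\lambda$. Choose an
equivariant map $s$ from the vertices of $\widehat Z$ to $G$. The cocycle
$b(sv_0,sv_1,sv_2)$ is the coboundary of the bounded cochain $b(1,sv_0,sv_1)$. It descends
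to $Z$, where it differs from $c$ by a coboundary. Finally, any cochain pulled back from
$Z$ is bounded.
\end{proof}

The next lemma is the integrality argument of L\"uck \cite{lueck}.

\begin{lem}\label{lem:lueck}
Let $D$ be an integer matrix with $l$ columns and operator norm at most $L\geq1$. For
$0<\epsilon<1$, at most $l\log L/\log(1/\epsilon)$ singular values of $D$ lie in
$(0,\epsilon]$.
\end{lem}

\begin{proof}
The product of the squares of the nonzero singular values is, up to sign, a nonzero
coefficient of the characteristic polynomial of $D^tD$. So it is at least $1$. If $k$
singular values lie in $(0,\epsilon]$, we get $\epsilon^kL^l\geq1$.
\end{proof}

\subsection{The rank of a bounded class}

Fix a finite generating set of $\pi_1(Z)$.

\begin{thm}\label{thm:rank}
There is a constant $C$ with the following property. Let $Y\to Z$ be a finite covering,
not necessarily connected, with fiber $\Omega$, and let $R\geq2$. Suppose that at most
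$|\Omega|/R$ points of $\Omega$ are fixed by some element of $\pi_1(Z)-\Ker\phi$ of word
length at most $R$. Then multiplication by $\lambda$ on $H^\bullet(Y,\QQ)$ has rank at most
$C\,|\Omega|/\log R$.
\end{thm}

\begin{proof}
All implied constants are independent of $Y$ and $R$. The complex $Y$ has $O(|\Omega|)$
simplices, so we may assume that $R$ is large. We use real cochains on $Y$, with the
indicator functions $1_x$ of simplices as an orthonormal basis.

Let $F$ be the cup product with $c$. It commutes with $\delta$. Both $\delta$ and $F$ are
integer matrices of norm $O(1)$. Let $\Pi$ be the orthogonal projection onto the space $H$
of harmonic cochains, that is, onto the kernel of $\Delta=\delta\delta^*+\delta^*\delta$. We
have to bound the rank of the operator $T=\Pi F\Pi$ on $H$. We count its large and its
small singular values separately, with threshold $\epsilon=R^{-1/4}$.

\smallskip
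\noindent{\em (a) Large singular values.}
Fix a constant $L\geq\|\Delta\|$. Put $Q=(1-\Delta/L)^r$, where $r=\lfloor\kappa R\rfloor$
for a small constant $\kappa>0$ chosen below. For a simplex $x$, the cochain $u=Q1_x$
satisfies
\[
 \|u\|\leq1,\qquad
 \|\delta u\|^2\leq\langle\Delta u,u\rangle\leq\max_{0\leq t\leq L}t\,(1-t/L)^{2r}\leq L/r .
\]
Let $B_x\subset Y$ be the full subcomplex on the vertices at distance at most $r+2$ from
the first vertex of $x$. It contains every simplex which has a face in the support of $u$.

Call $x$ {\em good} if $\pi_1(B_x)\to G$ is trivial. The group $\pi_1(B_x)$ is generated by
edge loops of length at most $2r+5$. For small $\kappa$, these loops give elements of
$\pi_1(Z)$ of word length at most $R$ which fix the corresponding point of $\Omega$. So
only $O(|\Omega|/R)$ simplices are not good. For these we use $\|\Pi Fu\|=O(1)$.

If $x$ is good, then $B_x\to Z$ lifts to $\widehat Z$. Let $\beta_x$ be the pullback of the
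cochain $\beta$ of Lemma \ref{lem:primitive}, extended by zero to $Y$. Then
\[
 Fu=\delta(\beta_x\cup u)+\beta_x\cup\delta u .
\]
Indeed, this holds on $B_x$, and all three terms vanish elsewhere. Since $\Pi\delta=0$ and
$\beta$ is bounded, we get $\|\Pi Fu\|^2=O(\|\delta u\|^2)=O(1/R)$.

We have $Q\Pi=\Pi$, so $T=(\Pi FQ)\Pi$. The Hilbert--Schmidt norm therefore satisfies
\[
 \|T\|_{HS}^2\leq\sum_x\|\Pi FQ1_x\|^2=O(|\Omega|/R).
\]
Hence $T$ has $O(|\Omega|/\sqrt R)$ singular values greater than $\epsilon$.

\smallskip
\noindent{\em (b) Small singular values.}
Let $U\subset H$ be the sum of the eigenspaces of $T^*T$ with eigenvalues at most
$\epsilon^2$. It remains to bound $\dim(U/\Ker T)$. Consider the operator on pairs of
cochains
\[
 D(z,w)=(\delta z,\ Fz-\delta w).
\]
It is an integer matrix of norm $O(1)$ with $O(|\Omega|)$ columns. Put
\[
 W=\bigl\{(z,w)\ \big|\ \delta z=0,\ \ \Pi z\in U,\ \ Fz-\delta w\in H\bigr\}.
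\]
If $z$ is a cocycle, then $Fz$ is a cocycle with harmonic part $T\Pi z$. It follows that
$W$ contains $\Ker D$, and that $(z,w)\mapsto\Pi z$ induces an isomorphism
$W/\Ker D\cong U/\Ker T$. On $W$ we have $D(z,w)=(0,T\Pi z)$, so $\|D|_W\|\leq\epsilon$. By
the minimax principle, $D$ has at least $\dim(W/\Ker D)$ singular values in
$(0,\epsilon]$. Lemma \ref{lem:lueck} now gives $\dim(U/\Ker T)=O(|\Omega|/\log R)$.

Together, (a) and (b) prove the theorem.
\end{proof}

\end{document}
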